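\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\NN}{{\cal N}}
\newcommand{\WW}{{\cal W}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Random strings reflected in convex regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of stochastic heat equations with multiplicative space-time
white noise and normal reflection in an arbitrary closed convex set
$D\subset\R^m$ with nonempty interior. For bounded continuous coefficients we
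construct a weak solution. For bounded Lipschitz coefficients we prove strong
existence and pathwise uniqueness, provided the noise is nondegenerate on
$\partial D$. We also show that, unlike for scalar equations and for ordinary
It\^o equations, the last condition cannot be dropped.
\end{abstract}

\section{Introduction}

This paper deals with existence and uniqueness for systems of stochastic heat
equations which are driven by space-time white noise and kept in a convex set
$D\subset\R^m$ by normal reflection. Following Funaki \cite{Fu}, one may think
of the solution as an elastic string moving at random in a container.

For $m=1$ both questions have been answered. Nualart and Pardoux \cite{NP}
treated the half-line and additive noise. For multiplicative noise existence
is due to Donati-Martin and Pardoux \cite{DP} and uniqueness to Xu and Zhang
\cite{XZ}. Intervals are considered in \cite{ZY}, and \cite{Za2} is a survey.
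The theory rests on comparison, which makes the solution of the deterministic
obstacle problem a Lipschitz function of the obstacle in the uniform norm.

For $m\ge2$ less is known. Strings confined to a convex domain go back to
\cite{Fu}. Bounebache \cite{Bo} studied them by means of Dirichlet forms when
the noise is additive. Zhang \cite{Zh} proved existence and uniqueness for
state-dependent coefficients and a finite-dimensional driving Wiener process.
A different constraint, a ball of a Hilbert space, is considered in
\cite{BZ,LLZ}. As far as we know, the problem with multiplicative space-time
white noise has remained open, even when $D$ is a disc.

Our aim is to solve it for all convex sets with nonempty interior, that is, to
find the counterpart for strings of Tanaka's theorem \cite{Ta} on reflected
It\^o equations. There are two obstacles. Tanaka applies It\^o's formula to
the squared distance between two solutions, and for white noise the It\^o
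correction is infinite. The scalar proof is not available either, because in a
general convex set the uniform estimate for the reflection map has exponent
$1/2$, which is too weak for Gronwall's lemma. (The same square root separates
polyhedra from general convex sets in the rates of \cite{Sl}.)

Let us state the results. Let $W$ be a $d$-dimensional space-time white noise
on $[0,\infty)\times[0,1]$. We look for a continuous $D$-valued field $u$ and
a vector measure $\eta$ such that
\begin{equation}\label{eq1.1}
\begin{cases}
\partial_tu=\partial_x^2u+b(u)+\sigma(u)\dot W+\eta,\\
u(0,\cdot)=u_0,\quad u(t,0)=u_0(0),\quad u(t,1)=u_0(1).
\end{cases}
\end{equation}
The measure $\eta$ acts only where $u\in\partial D$, along an inward normal.
The coefficients are bounded, $u_0$ is any continuous curve in $D$, and no
regularity of $\partial D$ is assumed. If $b,\sigma$ are continuous, then
(\ref{eq1.1}) has a weak solution (Theorem \ref{thm3.3}). If they are
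Lipschitz and $\sigma\sigma^*$ is uniformly positive definite on $\partial D$,
then it has a strong solution and pathwise uniqueness holds (Theorem
\ref{thm5.3}). Without this nondegeneracy even uniqueness in law may fail for
Lipschitz coefficients (Theorem \ref{thm6.1}).

Our starting point is the method which Klimsiak, Rozkosz and S\l omi\'nski
\cite{KRS} used for backward equations in time-dependent convex regions. They
bound the reflection term with the help of a process lying strictly inside the
region. They bound the squared distance of two solutions by the Hausdorff
distance of the regions times the variation of the reflection terms. Then they
build the solution from discretized regions, projecting at the jumps. Earlier
forms of these devices are in \cite{Mo,Ta}. The method applies to
(\ref{eq1.1}) because, if $w$ is the unreflected part of $u$, then $u-w$ moves
in the region $D-w(t,x)$. As the interior process we take the heat flow of the
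string, shrunk by an amount proportional to the noise. The role of the
variation is played by the heat potential of $|\eta|$.

The same bound is the key to uniqueness. A nondegenerate noise cannot bring
the string near $\partial D$ without causing reflection, so the bound forces
the contact set to be thin: its parabolic $\ell$-neighbourhood has potential
$O(\ell^{3/2-\eps})$. (For $m=1$ and additive noise the exponent agrees with
Zambotti's occupation densities \cite{Za1}.) The difference of two stochastic
convolutions interacts with the reflection only on this set. We therefore cut
it off elsewhere, scale by scale, as in Whitney's extension theorem \cite{Wh}.
What remains is regular enough for a pathwise energy estimate, and that
estimate is linear.

\section{Notation and preliminary estimates}

Set $I=[0,1]$, $Q=[0,\infty)\times I$ and $L=\partial_t-\partial_x^2$. We
write $\|\cdot\|$ for the supremum norm on $I$ and $\|\cdot\|_T$ for that on
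$[0,T]\times I$. The parabolic boundary of $[s,T]\times I$ consists of the
points with $t=s$ or $x\in\{0,1\}$. Constants $C,c>0$ may change from line to
line and depend on the horizon $T$.

Let $G_t(x,y)$ be the Dirichlet heat kernel of $I$ and $P_t$ its semigroup.
For $\varphi\in C(I;\R^m)$ let $S_t\varphi$ solve the heat equation with
initial value $\varphi$ and with the ends fixed at $\varphi(0),\varphi(1)$.
Each $S_t\varphi(x)$ is an average of values of $\varphi$, so $S_t$ preserves
the class of curves lying in a given closed convex set. For a function $f$ and
a measure or density $\nu$ on $Q$ put
\[
f_{s,t}=f(t)-S_{t-s}f(s),\qquad
\GG_s\nu(t,x)=\int_{(s,t)\times(0,1)}G_{t-r}(x,y)\,\nu(dr,dy),\qquad
\GG=\GG_0 .
\]

\begin{remark}\label{rem2.1}
Besides the parabolic Harnack inequality we use the following classical facts.

(a) $G_t$ is dominated by the Gaussian kernel, and for $t\le T$,
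\begin{gather*}
\|\partial_x^iG_t(x,\cdot)\|_{L^2(I)}\le C_it^{-1/4-i/2},\qquad
|\partial_yG_t(x,y)|\le Ct^{-1}e^{-(x-y)^2/(8t)},\\
t^{1/2}\|\partial_xS_t\varphi\|+t\|\partial_tS_t\varphi\|\le C\|\varphi\|.
\end{gather*}

(b) If $|f|\le1$, then
$|\GG f(t,x)-\GG f(t',x')|\le C(|t-t'|^{1/2}+|x-x'|)$. For the frame
$\Phi_\rho=\{t\le\rho^2\}\cup\{x\wedge(1-x)\le\rho\}$ we have
$\GG\one_{\Phi_\rho}\le2\rho^2$, because
$\int_0^\infty G_t(x,y)\,dt\le y\wedge(1-y)$.

(c) Let $f$ be continuous on $[s,T]\times I$ and nonpositive on the parabolic
boundary. Suppose that $Lf\le\nu_1-\nu_2$ in the sense of distributions, where
$\nu_1,\nu_2\ge0$ are Radon measures and $\GG_s\nu_1$ is bounded. Then
$f+\GG_s\nu_2\le\GG_s\nu_1$ everywhere. Indeed, $\GG_s\nu_1-f$ is a
supertemperature, nonnegative by the minimum principle, so it dominates the
potential of its Riesz measure (see \cite{Wat}).

(d) If $v$ is continuous, $\R^m$-valued, and $Lv$ is a Radon measure, then
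$\partial_xv\in L^2_{loc}$ and
\[
L|v|^2\le2\langle v,Lv\rangle-2|\partial_xv|^2 .
\]
This is an identity for mollifications of $v$, and one passes to the limit by
weak lower semicontinuity.
\end{remark}

We will use the following hypotheses on $D$, $u_0$, $b:\R^m\to\R^m$ and
$\sigma:\R^m\to\R^{m\times d}$.
\begin{enumerate}
\item[(H1)] $D\ne\R^m$ is closed and convex with nonempty interior, and
$u_0\in C(I;D)$.
\item[(H2)] $b,\sigma$ are bounded and continuous.
\item[(H3)] $b,\sigma$ are Lipschitz continuous.
\item[(H4)] There is $\lambda>0$ such that
$\sigma\sigma^*(z)\ge\lambda\,\mathrm{Id}$ for $z\in\partial D$.
\end{enumerate}
Condition (H1) is assumed throughout. After a translation and a dilation we
may suppose in Sections 2--5 that $D$ contains the unit ball $B(0,1)$. Let
$\Pi$ be the projection onto $D$. For $z\in\partial D$ let $\NN_z$ be the set
of unit vectors ${\bf n}$ with $\langle z'-z,{\bf n}\rangle\ge0$ for all
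$z'\in D$. Let $\WW$ be the set of $w\in C(Q;\R^m)$ satisfying the initial and
boundary conditions in (\ref{eq1.1}), with the topology of locally uniform
convergence.

\begin{definition}
A pair $(u,\eta)$ solves the \emph{reflection problem} for $w\in\WW$ if
\begin{enumerate}
\item[(a)] $u\in\WW$ and $u$ takes values in $D$,
\item[(b)] $\eta$ is an $\R^m$-valued Radon measure on
$(0,\infty)\times(0,1)$ and $L(u-w)=\eta$ in the sense of distributions,
\item[(c)] $\eta={\bf n}\,|\eta|$, where $u\in\partial D$ and
${\bf n}\in\NN_u$ hold $|\eta|$-a.e.
\end{enumerate}
\end{definition}

Since $u-w$ is continuous, $|\eta|$ does not charge the sets
$\{r\}\times(0,1)$. Hence
\begin{equation}\label{eq2.1}
\GG_s|\eta|(t)=P_{t-r}\GG_s|\eta|(r)+\GG_r|\eta|(t),\qquad s\le r\le t.
\end{equation}
Put $\delta_w(s,t)=\sup_{s\le r\le t}\|w_{s,r}\|$. It tends to $0$ as
$t-s\to0$, uniformly on bounded time intervals.

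\begin{proposition}\label{prop2.2}
Let $(u,\eta)$ solve the reflection problem for $w$. If $[0,T]$ is divided
into $k$ intervals on each of which $\delta_w\le1/2$, then
\begin{equation}\label{eq2.2}
\|u\|_T\le\|u_0\|+k,\qquad\|\GG|\eta|\|_T\le k(\|u_0\|+k)^2 .
\end{equation}
Moreover, for all $0\le s\le t\le T$,
\begin{equation}\label{eq2.3}
u_{s,t}=w_{s,t}+\GG_s\eta(t),\qquad
\|u_{s,t}\|\le(1+4\|u\|_T)\,\delta_w(s,t).
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $\delta_w(s,t)\le\delta$, where $0<\delta\le1/2$. For
$r\in[s,t]$ set
\[
A(r)=(1-2\delta)S_{r-s}u(s),\qquad v(r)=u(r)-w_{s,r}-A(r).
\]
By convexity $B(A,2\delta)\subset D$. Hence
$\langle u-A,{\bf n}\rangle\le-2\delta$ and
$\langle v,{\bf n}\rangle\le-\delta$, $|\eta|$-a.e. Since $LA=0$, we have
$Lv=\eta$. On the parabolic boundary $|v|\le2\delta\|u(s)\|$. Remark
\ref{rem2.1}(c),(d) gives
\begin{equation}\label{eq2.4}
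|v|^2+2\delta\,\GG_s|\eta|\le4\delta^2\|u(s)\|^2\quad\mbox{on }[s,t]\times I.
\end{equation}
Consequently, on $[s,t]$,
\[
\GG_s|\eta|\le\|u(s)\|^2,\qquad\|u(r)\|\le\|u(s)\|+\delta,\qquad
\|u_{s,r}\|\le\delta+4\delta\|u(s)\|.
\]
The first two bounds and (\ref{eq2.1}) yield (\ref{eq2.2}). The third gives
the inequality in (\ref{eq2.3}) if $\delta_w(s,t)\le1/2$, and otherwise that
inequality is trivial. The equality follows from Remark \ref{rem2.1}(c)
applied to the components of $\pm(u_{s,\cdot}-w_{s,\cdot})$.
\end{proof}

\begin{proposition}\label{prop2.3}
If $(u,\eta)$, $(u',\eta')$ solve the reflection problem for $w$, $w'$, then
\[
\|(u-w)-(u'-w')\|_T^2\le2\|w-w'\|_T\,\|\GG(|\eta|+|\eta'|)\|_T .
\]
\end{proposition}
\begin{proof}
Condition (c) implies that, as a measure,
\begin{equation}\label{eq2.5}
\langle u-u',\eta-\eta'\rangle\le0 .
\end{equation}
Thus $v=(u-w)-(u'-w')$ satisfies $L|v|^2\le2\|w-w'\|_T(|\eta|+|\eta'|)$ up to
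time $T$, and Remark \ref{rem2.1}(c) applies.
\end{proof}

Let $(\FF_t)$ be a filtration satisfying the usual conditions and $W$ an
$(\FF_t)$-white noise, identified with a Brownian sheet. For bounded
predictable fields $\beta,\gamma$ set
\[
w[\beta,\gamma](t,x)=S_tu_0(x)+\GG\beta(t,x)
+\int_0^t\!\!\int_IG_{t-r}(x,y)\gamma(r,y)\,W(dr,dy).
\]

\begin{definition}
A pair $(u,\eta)$ with $u$ adapted is a \emph{solution of} (\ref{eq1.1}) if
a.s.\ it solves the reflection problem for $w[b(u),\sigma(u)]$. We speak of a
weak solution if the filtered space and $W$ may be chosen, and of a strong one
if $u$ is adapted to the augmented filtration of $W$.
\end{definition}

Let $\alpha<1/4$. By Kolmogorov's criterion (see \cite{Wal}),
$w[\beta,\gamma]-S_\cdot u_0$ is H\"older continuous on $[0,T]\times I$ with
exponents $\alpha$ in $t$ and $2\alpha$ in $x$. All moments of its H\"older
constant are controlled by the bounds on $\beta,\gamma$. Hence, for
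$w=w[\beta,\gamma]$,
\begin{equation}\label{eq2.6}
\delta_w(s,t)\le\Xi\,(t-s)^\alpha,\qquad 0\le s\le t\le T,
\end{equation}
with a random variable $\Xi$ whose moments are controlled in the same way. In
Proposition \ref{prop2.2} we can then take $k\le1+T(2\Xi)^{1/\alpha}$, which
gives the following.

\begin{corollary}\label{cor2.4}
Assume {\rm(H2)} and let $(u,\eta)$ solve {\rm(\ref{eq1.1})}. For $\alpha<1/4$
the random variables $\|u\|_T$, $\|\GG|\eta|\|_T$ and
$\sup_{s<t\le T}(t-s)^{-\alpha}\|u_{s,t}\|$ have moments of all orders.
\end{corollary}

\section{Existence of weak solutions}

We first solve the deterministic problem by discretizing the input and
projecting at its jumps, as is done for regions in \cite{KRS}.

\begin{proposition}\label{prop3.1}
For every $w\in\WW$ the reflection problem has exactly one solution
$(u,\eta)$. The map $\Gamma:w\mapsto u$ is continuous, and $u|_{[0,T]}$
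depends only on $w|_{[0,T]}$.
\end{proposition}
\begin{proof}
Everything except existence follows from Propositions \ref{prop2.2} and
\ref{prop2.3}. Fix $n$, put $t_i=i2^{-n}$, and on $[t_i,t_{i+1})$ define
\[
w^n(t)=S_{t-t_i}w(t_i),\qquad u^n(t)=S_{t-t_i}u^n(t_i).
\]
Here $u^n(0)=u_0$ and, for $i\ge1$,
\[
z_i=u^n(t_i-)+w^n(t_i)-w^n(t_i-),\qquad u^n(t_i)=\Pi(z_i),\qquad
\kappa_i=\Pi(z_i)-z_i .
\]
Then $u^n$ is $D$-valued and $\|w^n-w\|_T\to0$. Moreover,
$L(u^n-w^n)=\eta^n$, where $\eta^n$ is the sum of the measures
$\kappa_i(x)\,dx$ placed at the times $t_i$. Where $\kappa_i\ne0$, it is an
inward normal at $u^n(t_i)$.

The proofs of (\ref{eq2.2}) and of Proposition \ref{prop2.3} remain valid for
these pairs if $\GG_s|\eta^n|(t)$ is read as
$\sum_{s<t_i\le t}P_{t-t_i}|\kappa_i|$. Indeed, the functions $v$ used there
solve the heat equation between grid times. At a grid time the jump of $|v|^2$
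is at most $2\langle v(t_i),v(t_i)-v(t_i-)\rangle$. So the classical maximum
principle can be applied on successive intervals.

It follows that $\|\GG|\eta^n|\|_T$ is bounded in $n$ for every $T$, and that
$u^n$ converges locally uniformly to some $u$. The limit is continuous, since
$\|\kappa_i\|\le\|w^n(t_i)-w^n(t_i-)\|$. The measures $|\eta^n|$ are bounded
on compact subsets of $(0,\infty)\times(0,1)$, so $\eta^n$ converges vaguely
to $\eta=L(u-w)$. For $z\in D$ the inequality
$\langle u^n-z,\eta^n\rangle\le0$ passes to the limit. Letting $z$ run over a
countable dense subset of $D$ we get (c).
\end{proof}

\begin{lemma}\label{lem3.2}
Assume {\rm(H2)}. Let $\beta^n,\gamma^n$ be uniformly bounded predictable
fields, $w^n=w[\beta^n,\gamma^n]$ and $u^n=\Gamma(w^n)$. Then the sequence
$(u^n,w^n,W)$ is tight. If
\begin{equation}\label{eq3.1}
\|\beta^n-b(u^n)\|_T+\|\gamma^n-\sigma(u^n)\|_T\to0
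\quad\mbox{in probability, for every }T,
\end{equation}
then each limit in law is a weak solution of {\rm(\ref{eq1.1})}. Each joint
limit of two subsequences is a pair of solutions with a common noise and a
common filtration.
\end{lemma}
\begin{proof}
The H\"older bounds preceding (\ref{eq2.6}) give tightness of $w^n$, and
$\Gamma$ is continuous. Let $(u,w,W)$ be a limit. Then $u=\Gamma(w)$.
Independence of the future increments of $W$ from the past of the triple is
preserved in the limit. By (\ref{eq3.1}), $w^n-w[b(u^n),\sigma(u^n)]\to0$ in
probability at each point $(t,x)$. The integrands $b(u^n),\sigma(u^n)$ are
bounded and tight in the uniform norm, so the integrals at $(t,x)$ are
approximated in probability, uniformly in $n$, by finite Riemann sums. These
are continuous functions of $(u^n,W)$. Hence $w=w[b(u),\sigma(u)]$. The
argument for two subsequences is the same.
\end{proof}

\begin{theorem}\label{thm3.3}
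Assume {\rm(H1), (H2)}. Then {\rm(\ref{eq1.1})} has a weak solution.
\end{theorem}
\begin{proof}
Since $\Gamma$ does not anticipate, the relations
\begin{equation}\label{eq3.2}
u^n=\Gamma(w[\beta^n,\gamma^n]),\qquad
(\beta^n,\gamma^n)(t,x)=(b,\sigma)\big(u^n(\lfloor nt\rfloor/n,x)\big)
\end{equation}
define $u^n$ successively on the intervals $[i/n,(i+1)/n]$. By Lemma
\ref{lem3.2} the sequence $u^n$ is tight. This implies (\ref{eq3.1}), and the
second part of the lemma applies.
\end{proof}

\section{The size of the contact set}

In this section (H1)--(H4) are assumed and $(u,\eta)$ is any solution of
(\ref{eq1.1}). Let $\varrho$ be the signed distance to $\partial D$, negative
inside $D$. It is convex and $1$-Lipschitz, and $|\nabla\varrho|=1$ a.e. The
first lemma says that a Gaussian vector which is likely to come close to
$\partial D$ is about as likely to overshoot it.

\begin{lemma}\label{lem4.1}
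Let $Y$ be a Gaussian vector whose covariance lies between
$c_1h^2\,\mathrm{Id}$ and $c_2h^2\,\mathrm{Id}$. There are $C,c>0$, depending
only on $c_1,c_2,m$, such that
\[
P(|\varrho(Y)|\le3a)\le CP(\varrho(Y)\ge2a)+Ce^{-ch^2/a^2},\qquad0<a\le h.
\]
\end{lemma}
\begin{proof}
Put $\Psi(z)=z+5a\nabla\varrho(z)$ for a.e.\ $z$. By convexity,
$\varrho(\Psi(z))\ge\varrho(z)+5a$ and $|\Psi(z)-\Psi(z')|\ge|z-z'|$. By the
latter, the image of Lebesgue measure under $\Psi$ is dominated by Lebesgue
measure. The density $q$ of $Y$ satisfies $q(z)\le Cq(\Psi(z))$ for
$|z-EY|\le h^2/a$. Integrating this over $\{|\varrho|\le3a\}$ gives the first
term. The second one bounds $P(|Y-EY|>h^2/a)$.
\end{proof}

\begin{lemma}\label{lem4.2}
Let $({\cal H}_i)$ be a filtration. Let $X_i\in[0,1]$ be
${\cal H}_i$-measurable and $Y_i\ge0$, $1\le i\le n$. If
$E(X_i|{\cal H}_{i-1})\le E(Y_i|{\cal H}_{i-1})$, then for $p>1$,
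\[
\Big\|\sum X_i\Big\|_{L^p}\le C_p\Big(1+\Big\|\sum Y_i\Big\|_{L^p}\Big).
\]
\end{lemma}
\begin{proof}
Let $A=\sum E(X_i|{\cal H}_{i-1})$. Since $e^x\le1+2x$ on $[0,1]$, we have
$E\exp(\sum X_i-2A)\le1$. By the dual form of Doob's inequality,
$\|A\|_{L^p}\le p\|\sum Y_i\|_{L^p}$.
\end{proof}

\begin{proposition}\label{prop4.3}
Let $A_a=\{(t,y)\in Q:\dist(u(t,y),\partial D)\le a\}$. For all $T,\eps>0$
there is $C$ such that $E\|\GG\one_{A_a}\|_T\le Ca^{3-\eps}$ for $0<a<1$.
\end{proposition}
\begin{proof}
Fix $\kappa\in(0,1/12]$ and put $\tau=a^{4-4\kappa}$. We may assume that $a$
is small. By Remark \ref{rem2.1}(b) it suffices to deal with $A_a\cap O$,
where $O=([0,T]\times I)\setminus\Phi_{a^{3/2}}$.

{\em Step 1. Freezing the coefficient.} Let $(t,y)\in O$ and $s=t-\tau$. By
(\ref{eq2.3}),
\begin{equation}\label{eq4.1}
|u(t,y)-Y-R|\le K(t,y):=\GG_s|\eta|(t,y),
\end{equation}
where
\begin{align*}
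Y&=S_\tau u(s)(y)+\sigma(u(s,y))\int_s^t\!\!\int_IG_{t-r}(y,y')\,W(dr,dy'),\\
R&=\GG_s(b(u))(t,y)+\int_s^t\!\!\int_IG_{t-r}(y,y')
\big(\sigma(u(r,y'))-\sigma(u(s,y))\big)\,W(dr,dy').
\end{align*}
Let $s_0=t-a^3$. For $r\in[s,t]$ write $u(r)=S_{r-s_0}u(s_0)+u_{s_0,r}$, and
note that $a^3/2\le r-s_0\le a^3$. Corollary \ref{cor2.4} with $\alpha=1/6$
and Remark \ref{rem2.1}(a) give, for every $p\ge2$,
\[
\|u(r,y')-u(s,y)\|_{L^p}\le C(a^{1/2}+a^{-3}\tau+a^{-3/2}|y-y'|)
\le C(a^{1/2}+a^{-3/2}|y-y'|).
\]
By (H3) and the Burkholder--Davis--Gundy inequality,
\[
\|R\|_{L^p}\le C\tau+C\tau^{1/4}(a^{1/2}+a^{-3/2}\tau^{1/2})\le Ca^{5/4}.
\]
Hence the event $B(t,y)=\{|R|>a\}\cup\{|u(t,y)-u(s,y)|>a^{1/4}\}$ has
probability $O(a^q)$ for every $q$, uniformly in $(t,y)\in O$.

{\em Step 2. Closeness to $\partial D$ causes reflection.} Let $J(t,y)$ be the
indicator of
\[
\{\sigma\sigma^*(u(s,y))\ge\tfrac\lambda2\mathrm{Id}\}\cap
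\{|\varrho(Y)|\le3a\}.
\]
Suppose that $(t,y)\in A_a$, $K(t,y)<a$ and $B(t,y)$ does not occur. Then
$|\varrho(Y)|\le3a$ by (\ref{eq4.1}), and $u(s,y)$ is within $2a^{1/4}$ of
$\partial D$. So $J(t,y)=1$ by (H3), (H4). On the other hand, $u(t,y)\in D$
implies $\varrho(Y)\le K+|R|$. Thus on $O$,
\begin{equation}\label{eq4.2}
\one_{A_a}\le K/a+\one_B+J,\qquad
\one_{\{\varrho(Y)\ge2a\}}\le K/a+\one_B .
\end{equation}
Given $\FF_s$, the vector $Y$ is Gaussian with covariance
$\sigma\sigma^*(u(s,y))\int_0^\tau G_{2r}(y,y)\,dr$. The integral is
comparable to $\tau^{1/2}$, because $y\wedge(1-y)\ge\tau^{1/2}$. Put
$H=K/a+\one_B+\tau$ on $O$, and $H=J=0$ off $O$. Lemma \ref{lem4.1} with
$h=\tau^{1/4}=a^{1-\kappa}$, together with (\ref{eq4.2}), gives
\begin{equation}\label{eq4.3}
E(J(t,y)\,|\,\FF_{t-\tau})\le CE(H(t,y)\,|\,\FF_{t-\tau}),\qquad(t,y)\in O.
\end{equation}

{\em Step 3. Summation.} Fix $(t,x)\in[0,T]\times I$ and $r\in[0,\tau)$. For
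those $t_i=r+i\tau$ which lie in $(a^3,t)$ set
\[
X_i=P_{t-t_i}J(t_i)(x),\qquad Y_i=P_{t-t_i}H(t_i)(x).
\]
The intervals $(t_i-\tau,t_i)$ are disjoint. So by (\ref{eq2.1}) the terms
containing $K$ contribute at most $a^{-1}\GG|\eta|(t,x)$ to $\sum Y_i$. There
are at most $T/\tau$ indices. By Corollary \ref{cor2.4} and Step 1,
$\|\sum Y_i\|_{L^p}\le C/a$. By (\ref{eq4.3}) and Lemma \ref{lem4.2} the same
bound holds for $\sum X_i$. Integrating in $r$ and using (\ref{eq4.2}) we get
\[
\|\GG\one_{A_a\cap O}(t,x)\|_{L^p}\le C\tau/a=Ca^{3-4\kappa}.
\]
By Remark \ref{rem2.1}(b), the supremum over $(t,x)$ exceeds the maximum over
a grid of $Ca^{-9}$ points by at most $Ca^3$. Therefore
$E\|\GG\one_{A_a}\|_T\le Ca^{3-4\kappa-9/p}$. It remains to take $\kappa$
small and $p$ large.
\end{proof}

Put $\ell_j=2^{-j}$, $j\ge0$. For a closed set $Z\subset Q$ let $Z_j$ consist
of the points $(t,x)\in Q$ for which there is $(t_0,x_0)\in Z$ with
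$|t-t_0|\le\ell_j^2$ and $|x-x_0|\le\ell_j$. It is convenient to count the
ends of the string as contact points, so we set
\[
Z(u)=\{(t,x)\in Q:\ u(t,x)\in\partial D\ \mbox{ or }\ x\in\{0,1\}\}.
\]

\begin{theorem}\label{thm4.4}
For all $T,\eps>0$, almost surely
$\sup_j\ell_j^{-3/2+\eps}\|\GG\one_{Z(u)_j}\|_T<\infty$.
\end{theorem}
\begin{proof}
Fix a small $\kappa>0$ and $\alpha<1/4$ with $2\alpha>1/2-\kappa$. Write
$\ell=\ell_j$. In this proof $\Xi$ denotes finite random variables which do
not depend on $j$ or on the points considered.

Let $(t,x)\in Z(u)_j\setminus\Phi_{3\ell}$, $t\le T$, and let $(t_0,x_0)$ be a
corresponding point of $Z(u)$. Then $t_0>8\ell^2$, $2\ell<x_0<1-2\ell$ and
$z=u(t_0,x_0)\in\partial D$. Choose ${\bf n}\in\NN_z$ and put
$s=t_0-5\ell^2$. The function
\[
f(r,y)=\langle S_{r-s}u(s)(y)-z,{\bf n}\rangle
\]
is a nonnegative solution of the heat equation. By Corollary \ref{cor2.4}, on
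$[s,t_0]\times I$ it differs from $\langle u-z,{\bf n}\rangle$ by at most
$\Xi\ell^{2\alpha}$. In particular $f(t_0,x_0)\le\Xi\ell^{2\alpha}$. Harnack's
inequality gives a bound of the same form on
$[t_0-4\ell^2,t_0-2\ell^2]\times[x_0-\ell,x_0+\ell]$. This rectangle contains
$(t-3\ell^2,x)$, and $\dist(u,\partial D)\le\langle u-z,{\bf n}\rangle$.

Hence, a.s.\ for all large $j$, every such point satisfies
$(t-3\ell_j^2,x)\in A_{a_j}$ with $a_j=\ell_j^{1/2-\kappa}$. Since $\GG$
commutes with forward time shifts,
\[
\|\GG\one_{Z(u)_j}\|_T\le18\ell_j^2+\|\GG\one_{A_{a_j}}\|_T .
\]
If $\kappa$ is small enough, then
$\sum_j\ell_j^{-3/2+\eps}E\|\GG\one_{A_{a_j}}\|_T<\infty$ by Proposition
\ref{prop4.3}.
\end{proof}

\section{Pathwise uniqueness and strong solutions}

From now on $\eps=1/20$. For a smooth function $f$ put
$[f]_j=|f|+\ell_j|\partial_xf|+\ell_j^2|Lf|$.

The part of a stochastic convolution living at scale $\ell$ has size about
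$\ell^{1/2}$. Applying $L$ gives $\ell^{-3/2}$, which Theorem \ref{thm4.4}
just fails to compensate. To gain room we write this part as a smaller
function plus a space derivative.

\begin{lemma}\label{lem5.1}
Let $\gamma$ be a bounded predictable field and
$g(t,x)=\int_0^t\int_IG_{t-r}(x,y)\gamma\,W(dr,dy)$. There are smooth fields
$f_j,h_j$, vanishing for $t\le\ell_j^2/4$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $g_j=f_j+\partial_xh_j$ vanishes for $x\in\{0,1\}$, and a.s.\
$\sum_jg_j=g$ uniformly on $[0,T]\times I$.
\item[\rm(b)] The process
\[
M_t=\sup_j\Big(\ell_j^{-5/8+\eps}\|[f_j]_j\|_t
+\ell_j^{-11/8+\eps}\|[h_j]_j\|_t\Big)
\]
satisfies $EM_t^p\le C\int_0^tE\|\gamma\|_s^p\,ds$ for $t\le T$ and $p=64$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on
$[1,\infty)$. Put $\phi_0=\psi$ and $\phi_j(t)=\psi(4^jt)-\psi(4^{j-1}t)$ for
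$j\ge1$. Write $\ell=\ell_j$. Define $f_j$ and $h_j$ like $g$, with
$G_t(x,y)$ replaced by
\[
\phi_j(t)\,G_{t+\ell^{3/2}}(x,y)\qquad\mbox{and}\qquad
-\phi_j(t)\int_0^{\ell^{3/2}}\partial_xG_{t+r}(x,y)\,dr,
\]
respectively. These kernels are smooth, and for $t\le T$ they vanish unless
$\ell^2/4\le t\le C\ell^2$. By the heat equation, $g_j$ has the kernel
$\phi_j(t)G_t(x,y)$.

By Remark \ref{rem2.1}(a), the $L^2(dy)$ norms of the two kernels are at most
$C\ell^{-3/8}$ and $C\int_0^{\ell^{3/2}}r^{-3/4}\,dr\le C\ell^{3/8}$. Hence
their $L^2(dt\,dy)$ norms are at most $C\ell^{5/8}$ and $C\ell^{11/8}$. As
$t\ge\ell^2/4$, these bounds persist under any fixed product of the operators
$\ell^2\partial_t$ and $\ell\partial_x$.

Apply the Sobolev embedding $W^{1,p}\subset L^\infty$, rescaled to rectangles
with sides $\ell^2$ and $\ell$, and then the Burkholder--Davis--Gundy
inequality at each point. This gives
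\[
\ell^{-5p/8}E\|[f_j]_j\|_t^p+\ell^{-11p/8}E\|[h_j]_j\|_t^p
\le C\ell^{-3}\int_0^tE\|\gamma\|_s^p\,ds .
\]
Since $\eps p>3$, summation over $j$ proves (b). Finally,
$\|g_j\|_T\le2M_T\ell_j^{3/8-\eps}$, so $\sum g_j$ converges uniformly. Its
sum is $g$, because $\sum\phi_j=1$ on $(0,\infty)$.
\end{proof}

The next estimate is deterministic. It removes the square root from
Proposition \ref{prop2.3} when the reflection acts on a thin set.

\begin{proposition}\label{prop5.2}
Let $t\le T$, and let $g,f_j,h_j$ be functions as in Lemma \ref{lem5.1} with
$M_t<\infty$. Let $Z\subset[0,t]\times I$ be a closed set containing
$[0,t]\times\{0,1\}$, and put
\[
\Lambda(Z)=\sup_j\ell_j^{-3/2+\eps}\|\GG\one_{Z_j}\|_{T+1}.
\]
Suppose that $U\in C([0,t]\times I;\R^m)$ vanishes on the parabolic boundary
and $L(U-g)=\mu+\beta$, where $\beta$ is a bounded function and $\mu$ is a
Radon measure carried by $Z$, with $\GG|\mu|$ bounded and
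$\langle U,\mu\rangle\le0$. Then
\[
\|U\|_t\le C(1+\Lambda(Z))M_t+2\int_0^t\|\beta(s)\|\,ds,
\]
where $C$ depends only on $T$.
\end{proposition}
\begin{proof}
Write $M=M_t$ and $\Lambda=\Lambda(Z)$. Let $\GG'$ be defined like $\GG$, with
the kernel $|\partial_yG|$.

{\em Step 1.} We claim that
\begin{equation}\label{eq5.1}
\|\GG'\one_{Z_j}\|_T\le C(1+\Lambda)\ell_j^{3/4-\eps}.
\end{equation}
Let $\rho=\ell_j^{3/4}$. By Remark \ref{rem2.1}(a), time lags $r\le\rho^2$
contribute at most $C\rho$. Larger lags with $y\wedge(1-y)\le\rho$ contribute
at most $C\rho(1+\log(1/\rho))$. For the remaining $(r,y)$, the interior
gradient estimate and Harnack's inequality for $(r,y)\mapsto G_r(x,y)$ give
$|\partial_yG_r(x,y)|\le C\rho^{-1}G_{r+\rho^2}(x,y)$. So they contribute at
most $C\rho^{-1}\Lambda\ell_j^{3/2-\eps}$. This proves (\ref{eq5.1}).

{\em Step 2.} By mollification choose smooth $\chi_j:Q\to[0,1]$, equal to $1$
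near $Z$ and to $0$ off $Z_j$, with $[\chi_j]_j\le C$. Fix $n$ and set
\[
\tilde g=\sum_{j\le n}\big(\chi_jf_j+\partial_x(\chi_jh_j)\big),\qquad
F=\sum_{j\le n}L(\chi_jf_j),\qquad H=\sum_{j\le n}L(\chi_jh_j).
\]
Then $\|g\|_t+\|\tilde g\|_t\le CM$ and
\[
|F|\le CM\sum_j\ell_j^{-11/8-\eps}\one_{Z_j},\qquad
|H|\le CM\sum_j\ell_j^{-5/8-\eps}\one_{Z_j}.
\]
By the definition of $\Lambda$, (\ref{eq5.1}) and Minkowski's inequality,
\begin{equation}\label{eq5.2}
\|\GG|F|\|_t+\|\GG'|H|\|_t+\|\GG(|H|^2)\|_t^{1/2}
\le C(1+\Lambda)M\sum_j\ell_j^{1/8-2\eps}.
\end{equation}
The series converges, and the bound does not depend on $n$.

{\em Step 3.} Let $V=U-g+\tilde g$. On $Z$ we have
$\tilde g=\sum_{j\le n}g_j$. Hence $V$ vanishes on the parabolic boundary, and
$|V-U|\le e_n:=\|g-\sum_{j\le n}g_j\|_t$ on $Z$. In particular
$\langle V,\mu\rangle\le e_n|\mu|$. Since $LV=\mu+\beta+F+\partial_xH$, Remark
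\ref{rem2.1}(d) yields
\begin{align*}
L|V|^2&\le2e_n|\mu|+2\langle V,\beta+F\rangle+2\partial_x\langle V,H\rangle
-2\langle\partial_xV,H\rangle-2|\partial_xV|^2\\
&\le2e_n|\mu|+2|V|(|\beta|+|F|)+2\partial_x\langle V,H\rangle+|H|^2 .
\end{align*}
The function
\[
q(s,x)=-2\int_0^s\!\!\int_I\partial_yG_{s-r}(x,y)
\langle V,H\rangle(r,y)\,dy\,dr
\]
is continuous, vanishes on the parabolic boundary, and
$Lq=2\partial_x\langle V,H\rangle$. By Remark \ref{rem2.1}(c) applied to
$|V|^2-q$,
\[
\|V\|_t^2\le2\|V\|_t\big(\|\GG|\beta|\|_t+\|\GG|F|\|_t+\|\GG'|H|\|_t\big)
+\|\GG(|H|^2)\|_t+2e_n\|\GG|\mu|\|_t .
\]
Solving this quadratic inequality and using (\ref{eq5.2}) we obtain
\[
\|U\|_t\le\|V\|_t+CM\le C(1+\Lambda)M+2\int_0^t\|\beta(s)\|\,ds
+(2e_n\|\GG|\mu|\|_t)^{1/2}.
\]
The last term tends to $0$ as $n\to\infty$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm5.3}
Assume {\rm(H1)--(H4)}. Then {\rm(\ref{eq1.1})} has a strong solution. Any two
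solutions with the same filtration and the same noise coincide a.s., and all
weak solutions have the same law.
\end{theorem}
\begin{proof}
{\em Step 1.} Let $(u,\eta)$, $(u',\eta')$ be two solutions and $U=u-u'$. Fix
$T$ and set
\[
Z^t=(Z(u)\cup Z(u'))\cap([0,t]\times I),\qquad
\tau_N=\inf\{t\le T:\Lambda(Z^t)>N\}\wedge T .
\]
The process $\Lambda(Z^t)$ is adapted and nondecreasing, so $\tau_N$ is a
stopping time. By Theorem \ref{thm4.4}, $\Lambda(Z^T)<\infty$ a.s. Hence
$P(\tau_N<T)\to0$.

Apply Lemma \ref{lem5.1} to $\gamma=(\sigma(u)-\sigma(u'))\one_{[0,\tau_N]}$.
Before time $\tau_N$,
\[
L(U-g)=\eta-\eta'+b(u)-b(u').
\]
By (\ref{eq2.2}) and (\ref{eq2.5}), Proposition \ref{prop5.2} applies pathwise
for each $t<\tau_N$, with $Z=Z^t$ and $\mu=\eta-\eta'$. Using (H3) and the
continuity of $U$ we get
\[
\|U\|_{t\wedge\tau_N}\le C(1+N)M_t+C\int_0^t\|U\|_{s\wedge\tau_N}\,ds,
\qquad t\le T.
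\]
Since $\|\gamma\|_s\le C\|U\|_{s\wedge\tau_N}$, Lemma \ref{lem5.1}(b) gives
\[
E\|U\|_{t\wedge\tau_N}^p\le C_N\int_0^tE\|U\|_{s\wedge\tau_N}^p\,ds .
\]
These expectations are finite by Corollary \ref{cor2.4}, so they vanish by
Gronwall's lemma. Letting $N$ and then $T$ tend to infinity we conclude that
$u=u'$, and hence $\eta=\eta'$.

{\em Step 2.} Let $u^n$ be defined by (\ref{eq3.2}). By Lemma \ref{lem3.2} and
Step 1, any two subsequences have further subsequences which converge jointly
in law to a limit carried by the diagonal. By \cite[Lemma 1.1]{GK}, this
property is equivalent to convergence of $u^n$ in probability. The limit is a
strong solution. Every solution is thus the limit of the same sequence of
functionals of its noise, which proves uniqueness in law.
\end{proof}

\section{Non-uniqueness for degenerate noise}

No condition like (H4) is needed in \cite{Ta} or \cite{XZ}. We show that in
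Theorem \ref{thm5.3} it cannot be omitted. Let $m=4$, $d=1$, $u_0=0$ and
\begin{equation}\label{eq6.1}
\begin{gathered}
D=\{z\in\R^4:\ z_1\ge0,\ z_2\ge0,\ 2z_1z_2\ge z_3^2\},\qquad b=(0,-1,0,1),\\
\sigma(z)=\big(0,\,0,\,z_1^+\wedge(z_4^+\wedge1)^{100},\,0\big).
\end{gathered}
\end{equation}
Thus $D$ is the product of a circular cone and a line, and (H1)--(H3) hold.
The fourth coordinate serves only as a clock. The drift presses the string
against the cone, and the reflection turns the fluctuations of the third
coordinate into growth of the first.

\begin{theorem}\label{thm6.1}
For the data {\rm(\ref{eq6.1})} both pathwise uniqueness and uniqueness in law
fail for {\rm(\ref{eq1.1})}.
\end{theorem}
\begin{proof}
Let $\theta=\GG1$, so that $0\le\theta\le t\wedge1$. On any probability space,
$u'=(0,0,0,\theta)$ and $\eta'=(0,1,0,0)\,dt\,dx$ form a solution. We will
construct a solution whose first coordinate is not zero. Set
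\[
g(t,x)=\int_0^t\!\!\int_IG_{t-r}(x,y)\theta^{100}(r,y)\,W(dr,dy),
\]
and let $(u,\eta)$ solve the reflection problem for $(0,-\theta,g,\theta)$.
Denote the components by $u_i,\eta_i$, $1\le i\le4$. In Steps 1--3, $t$ runs
over the numbers $2^{-n}$, and $\tau=t^{80}$.

{\em Step 1. Geometry and an upper bound.} The cone is self-dual. Hence for
${\bf n}\in\NN_z$ we have $n_4=0$, $n_1,n_2\ge0$, $n_3^2\le2n_1n_2$ and
$\langle{\bf n},z\rangle=0$. It follows that
$n_1z_1+n_2z_2=-n_3z_3\le2(n_1z_1n_2z_2)^{1/2}$, so $n_1z_1=n_2z_2$. Therefore
$u_4=\theta$, the measures $\eta_1,\eta_2$ are nonnegative, and
\begin{equation}\label{eq6.2}
u_1=\GG\eta_1,\quad u_2+\theta=\GG\eta_2,\quad u_1\eta_1=u_2\eta_2,\quad
(\GG|\eta_3|)^2\le2\,\GG\eta_1\cdot\GG\eta_2 .
\end{equation}
Apply (\ref{eq2.6}) to the integrand $(\theta/t)^{100}\one_{[0,t]}$, which is
bounded by $1$. By the Borel--Cantelli lemma, a.s.\ $\|g\|_t\le t^{100}$ for
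small $t$. Comparing $u$ with $u'$ by Proposition \ref{prop2.3}, we find a
finite random variable $\Xi$ such that for small $t$,
\begin{equation}\label{eq6.3}
\|u_1\|_t+\|u_2\|_t\le\Xi\,t^{50}.
\end{equation}

{\em Step 2. A lower bound for the noise.} Let $N(r)=g(r)-P_\tau g(r-\tau)$
for $r\ge\tau$ and $N(r)=0$ otherwise. We have $\theta\ge ct$ on
$[t/8,t/2]\times[\sqrt t/4,1-\sqrt t/4]$. So at each point of
\[
B_t=[t/4,t/2]\times[\sqrt t/2,1-\sqrt t/2]
\]
the Gaussian variable $N$ has standard deviation at least
$ct^{100}\tau^{1/4}=ct^{120}$. The expected area of
$B_t\cap\{|N|\le t^{122}\}$ is thus at most $Ct^3$. By the Borel--Cantelli
lemma, a.s.\ this area is at most $t^2$ for small $t$.

Let $x\in I_t=[\sqrt t,1-\sqrt t]$. The part of $B_t$ where
$|y-x|\le\sqrt t/2$ has area $t^{3/2}/4$, and $G_{t-r}(x,y)\ge ct^{-1/2}$ on
it. Hence a.s., for small $t$,
\begin{equation}\label{eq6.4}
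\GG|N|(t,x)\ge ct^{123},\qquad x\in I_t .
\end{equation}

{\em Step 3. Almost surely, $u_1(t,\cdot)>t^{99}$ on $I_t$ for small $t$.}
Suppose that $u_1(t,x)\le t^{99}$ for some $x\in I_t$. All potentials $\GG$ in
this step are evaluated at $(t,x)$. Since $\eta_1\ge0$, we have
$P_{t-r}u_1(r)\le u_1(t)$, and so $\GG u_1\le t^{99}$. By Remark
\ref{rem2.1}(d) and (\ref{eq6.2}),
\[
L(u_2^2)\le2u_2\eta_2-2u_2=2u_1\eta_1-2u_2 .
\]
By Remark \ref{rem2.1}(c) and (\ref{eq6.3}),
$\GG u_2\le\|u_1\|_t\,\GG\eta_1\le\Xi t^{149}$. From $u_3^2\le2u_1u_2$ and
(\ref{eq6.2}) we now get, for small $t$,
\[
\GG|u_3|\le(2\,\GG u_1\cdot\GG u_2)^{1/2}\le(2\Xi)^{1/2}t^{124},\qquad
\GG|\eta_3|\le t^{49}.
\]
By (\ref{eq2.3}),
$|N(r)|\le|u_3(r)|+P_\tau|u_3(r-\tau)|+\GG_{r-\tau}|\eta_3|(r)$. Applying
$P_{t-r}$ and integrating over $r\in[\tau,t]$ gives
\[
\GG|N|\le2\,\GG|u_3|+\tau\,\GG|\eta_3|\le2(2\Xi)^{1/2}t^{124}+t^{129}.
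\]
For small $t$ this contradicts (\ref{eq6.4}).

{\em Step 4. Conclusion.} Let $t=2^{-n}$ be small, $s\in[2t,4t]$ and $x\in I$.
Both $P_{s-t}\one_{I_t}(x)$ and $\theta(s,x)/t$ are comparable to
$1\wedge\big((x\wedge(1-x))/\sqrt t\big)$. By Step 3 and the bound
$\theta(s,x)\le4t$,
\[
u_1(s,x)\ge t^{99}P_{s-t}\one_{I_t}(x)\ge ct^{98}\theta(s,x)
\ge\theta^{100}(s,x).
\]
Hence the stopping time
\[
\zeta=\inf\{s:\ \min_{x\in I}(u_1-\theta^{100})(s,x)<0\}\wedge1
\]
is a.s.\ positive. On $[0,\zeta]$ we have $\sigma(u)=(0,0,\theta^{100},0)$, so
$u$ solves (\ref{eq1.1}) up to time $\zeta$.

To extend it, define $u^n$ by (\ref{eq3.2}), except that
$\gamma^n=(0,0,\theta^{100},0)$ on $[0,\zeta]$. Then $u^n=u$ on $[0,\zeta]$,
and (\ref{eq3.1}) holds as in the proof of Theorem \ref{thm3.3}. By Lemma
\ref{lem3.2}, a subsequence converges in law to a weak solution $\hat u$. The
bound $\|u^n_1\|_1\ge\theta^{100}(\zeta,1/2)>0$ does not depend on $n$.
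Therefore $\|\hat u_1\|_1>0$ a.s., whereas $u'_1=0$.
\end{proof}

\begin{remark}
The example uses the vertex of the cone. We do not know whether (H4) can be
dropped when $\partial D$ is smooth.
\end{remark}

\end{document}
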